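# Where Is the Edge of Chaos? Proving When Compression "Complexity" Peaks at the Ising Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

Jacobus recently proposed a structural complexity $\mathcal C_s$, computed by compressing an image together with its shuffled and sorted copies, and reported from simulations that it peaks at the critical temperature of the 2D Ising model. We study this metric rigorously for large images and asymptotically optimal compressors. We prove that $T_c$ is its unique global maximizer for every reflection-positive ferromagnet satisfying three explicit inequalities. These hold for the nearest-neighbor model in all dimensions $d\ge20$, and for slowly decaying power-law couplings in every dimension, including $d=2,3$. Under a stronger condition, the same is true of the multi-information. For the nearest-neighbor square lattice, by contrast, the limiting peak of $\mathcal C_s$ lies strictly above $T_c$. The main tool is a new, sharp correlation inequality that extends the Lebowitz bound to magnetized states using only truncated correlations.

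## I. Introduction

Systems poised between order and randomness are widely expected to carry the richest structure [1]. Lossless compression lets one test this idea on raw data, because the length of a compressed file estimates its information content [2, 3]. Jacobus [4] combined three compressed lengths into a single metric $\mathcal C_s$ and found a sharp peak near $T_c$ on simulated square lattices. He proposed it as a detector of criticality for systems with no analytic solution.

Such a detector needs a guarantee that the peak and the transition coincide, and some information measures are known to peak in the disordered phase [5]. The closest guarantee we know is due to Erb and Ay [6]. They proved that the multi-information, which is the limit of one factor of $\mathcal C_s$, is maximal at $T_c$ on the square lattice. Their proof uses the exact free energy and magnetization. A recent fluctuation-based measure peaks at $T_c$ on the same lattice because the specific heat diverges there [7]. We know of no proof locating the peak of $\mathcal C_s$, or of the multi-information, for an Ising ferromagnet on $\mathbb Z^d$ that lacks an exact solution.

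We give such a proof here. Our conclusions for $\mathcal C_s$ are as follows.

| Model | Location of the peak |
|---|---|
| Nearest neighbor, $d\ge20$ | Unique global maximum at $T_c$ |
| $J_u\propto\Vert u\Vert_1^{-d-\alpha}$, small $\alpha$, any $d\ge1$ | Unique global maximum at $T_c$ |
| Nearest neighbor, $d\ge10$ | Strict local maximum at $T_c$ |
| Nearest neighbor, $d\ge3$ | No maximum above $T_c$ |
| Nearest neighbor, $d=2$ | Unique global maximum strictly above $T_c$ |

Section II defines the models and lists the known results we use. Section III reduces the compression metric to thermodynamics. Section IV states and proves the results, and Section V discusses their scope. Two appendices bound the required lattice integrals.

## II. The Ising Model

### A. Model Definition

Spins $\sigma_a=\pm1$ on $\mathbb Z^d$ have the Hamiltonian

$$H=-\sum_{\{a,b\}}J_{a-b}\,\sigma_a\sigma_b,\qquad J_u\ge0,\quad J_0=0,\quad \sum_uJ_u=1. \tag{1}$$

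The normalization fixes the unit of $T=1/\beta$. We take $J$ symmetric under lattice reflections, with support generating $\mathbb Z^d$.

Write $\hat J$ for its Fourier transform and $\int$ for the average over $[-\pi,\pi]^d$. Set $J_*=\max_uJ_u$ and

$$P=\int\hat J^2=\sum_uJ_u^2,\qquad Q=\int\frac{\hat J^2}{1-\hat J},\qquad B=\int\frac{\hat J^2}{(1-\hat J)^2}. \tag{2}$$

We call $J$ *admissible* if it is reflection positive and $Q<\infty$. Nearest-neighbor couplings and the power laws above are reflection positive [8, 9].

Every translation-invariant Gibbs state is a mixture of the plus and minus states [10]. By symmetry we work in the plus state $\langle\cdot\rangle$.

### B. Relevant Thermodynamic Quantities

Semicolons denote cumulants, so that $\langle F;F'\rangle=\langle FF'\rangle-\langle F\rangle\langle F'\rangle$. We use the notation

$$m=\langle\sigma_0\rangle=\tanh K,\qquad x=m^2,\qquad y=1-m^2,$$

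$$G(u)=\langle\sigma_0;\sigma_u\rangle,\qquad g=\sum_uJ_uG(u),\qquad \phi=\sum_uJ_u\sigma_u.$$

Let $s$ be the **entropy per site** and $s_1$ the entropy of one spin, both in nats. The **multi-information** is $I=s_1-s$. A subscript $c$ denotes the value at $\beta_c$.

The pressure $p$ satisfies $p'=(x+g)/2$ and $s=p-\beta p'$. Hence

$$ds=-\tfrac{\beta}{2}\,(dx+dg). \tag{3}$$

Testing the Gibbs variational principle with independent spins of mean $m$ gives $p\ge s_1+\beta x/2$. Equivalently,

$$I\le\beta g/2. \tag{4}$$

### C. Established Tools

We use the Griffiths and FKG inequalities [11], and the GHS inequality $\langle\sigma_a;\sigma_b;\sigma_c\rangle\le0$ in nonnegative fields [12]. For admissible $J$ we also use three further results.

1. **Gaussian domination** [8, 9]. One has $1\le\beta_c\le1+Q$ and
$$0\le\hat G(k)\le\frac1{\beta(1-\hat J(k))}, \tag{5}$$
$$\langle e^{t(\phi-m)}\rangle\le e^{t^2Q/(2\beta)}\qquad(t\in\mathbb R). \tag{6}$$
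The bound (5) also holds for $k\ne0$ on even tori in a uniform field. The bound (6) follows from the usual statement for test functions of zero sum. One subtracts from $\phi$ its average over a large box, which tends to $m$ by ergodicity.

2. **Continuity** [10, 13]. The functions $m$ and $\langle\sigma_0\sigma_u\rangle$ are continuous in $\beta$, and $m(\beta_c)=0$.

3. **The mean-field lower bound** [14]. For $\beta\ge\beta_c$,
$$x\ge1-(\beta_c/\beta)^2,\qquad\text{that is,}\qquad \beta\le\beta_c/\sqrt y. \tag{7}$$

We compute derivatives on even tori with periodized couplings and an extra weight $e^{h\sum_a\sigma_a}$, $h>0$. We then send the volume to infinity and let $h\downarrow0$. The self-coupling produced by periodization vanishes in this limit.

The functions $x$ and $\langle\sigma_0\sigma_u\rangle$ are nondecreasing in $\beta$ and have continuous limits, so they converge locally uniformly. Differential inequalities with continuous coefficients therefore survive as inequalities between Stieltjes measures. For example, Griffiths' inequality gives

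$$dx+dg\ \ge\ \sum_uJ_u^2\big(1-\langle\sigma_0\sigma_u\rangle^2\big)\,d\beta. \tag{8}$$

By (3), $s$ is therefore strictly decreasing in $\beta$.

## III. Measuring Complexity

### A. Structural Order, Disorder and Complexity

Let $S$ be the spin image in a cube of side $N$, and let $\rho$ be its compressed length in bits divided by $N^d$. Let $\rho_{\rm shuffle}$ and $\rho_{\rm sort}$ be the same ratio after the pixels are randomly permuted, or sorted in raster order. The metrics of Ref. [4] are

$$\mathcal O_s=\rho_{\rm shuffle}-\rho,\qquad \mathcal D_s=\rho-\rho_{\rm sort},\qquad \mathcal C_s=\sqrt{\mathcal O_s\mathcal D_s}.$$

A factor that is negative at finite $N$ is replaced by zero.

### B. The Large-Image Limit

Call a lossless compressor *asymptotically optimal* if, for each fixed $L$,

$$\rho\le L^{-d}\hat H_L(S)+o(1)\qquad\text{uniformly in }S.$$

Here $\hat H_L$ is the empirical entropy, in bits, of the disjoint blocks of side $L$. One example is the code that lists the block counts and then the index of $S$ among images with those counts, using the best $L$. Kolmogorov complexity is therefore another.

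**Proposition 1.** *For an asymptotically optimal compressor, as $N\to\infty$, we have in probability*

$$\mathcal O_s\to\frac I{\ln2},\qquad \mathcal D_s\to\frac s{\ln2},\qquad \mathcal C_s\to\mathcal C(\beta):=\frac{\sqrt{sI}}{\ln2}. \tag{9}$$

*Proof.* This is the standard source-coding argument. The plus state is mixing, so the block frequencies of $S$ converge to their probabilities. Those of the shuffled image converge to the product law of mean $m$. In the sorted image, all but a vanishing fraction of the blocks are constant. Letting $L\to\infty$ bounds $\rho$, $\rho_{\rm shuffle}$ and $\rho_{\rm sort}$ from above by $s/\ln2$, $s_1/\ln2$ and $0$.

By the Shannon–McMillan theorem [15], a typical $S$ has probability $e^{-N^d(s+o(1))}$. Given its composition, the shuffled image is uniform on $e^{N^d(s_1+o(1))}$ images. Fewer than $2^{n+1}$ images have codes of length at most $n$, which gives the matching lower bounds. ∎

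### C. The Challenge of the Ordered Phase

Below $T_c$, both $s_1$ and $s$ fall on cooling, and we must compare their rates of decrease. Put

$$\eta=\ln2-s_1=\sum_{n\ge1}\frac{x^n}{2n(2n-1)}.$$

Since $s=s_c-\eta-(I-I_c)$,

$$sI-s_cI_c=(s-I_c)(I-I_c)-\eta I_c. \tag{10}$$

Let $\beta>\beta_c$. If $I\le I_c$, then $sI<s_cI_c$ because $s<s_c$. If $I>I_c$, use $s-I_c\le s_1$ in (10). In both cases, $\mathcal C(\beta)<\mathcal C(\beta_c)$ follows from

$$I-I_c<I_c\,\eta/s_1,\qquad\text{or equivalently}\qquad s_1I<I_c\ln2. \tag{11}$$

## IV. Analytical Results

**Theorem 2.** *Let $J$ be admissible, with*

$$J_*\le\tfrac1{40},\qquad Q\le1.1\,P,\qquad B\le1.35\,P. \tag{12}$$

*(a) Then $\mathcal C(\beta)<\mathcal C(\beta_c)$ for every $\beta\ne\beta_c$. The peak is a cusp: $\mathcal C(\beta_c)-\mathcal C(\beta)\ge c\,|\beta-\beta_c|$ near $\beta_c$, for some $c>0$.*

*(b) There is an absolute constant $\varepsilon>0$ such that, if also $J_*\le\varepsilon$ and $B\le(1+\varepsilon)P$, then $I(\beta)<I_c$ for every $\beta\ne\beta_c$.*

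Appendix A verifies (12) for the nearest-neighbor model with $d\ge20$, and the hypothesis of (b) for large $d$. Appendix B verifies both for power laws with $0<\alpha<\alpha_0(d)$, in every dimension. By Proposition 1, maximizing $\mathcal C_s$ over any finite set of temperatures containing $T_c$ then returns $T_c$ with probability tending to one.

Sections IV A–C develop the inequalities. Sections IV D–G prove the theorem, and Section IV H treats lower dimensions.

### A. A Sharp Four-Point Inequality

Consider any finite system with weight $\exp\big(\sum_{\{a,b\}}W_{ab}\sigma_a\sigma_b+\sum_ah_a\sigma_a\big)$, where $W_{ab},h_a\ge0$. Write $u_n$ for the joint spin cumulants and $G_{ab}=u_2(a,b)$.

**Theorem 3.** *For any four sites, not necessarily distinct,*

$$u_4(z_1,z_2,z_3,z_4)+2\langle\sigma_{z_1}\rangle\,u_3(z_2,z_3,z_4)\le0. \tag{13}$$

*Consequently,*

$$\frac{\partial G_{ij}}{\partial W_{ab}}\le G_{ia}G_{jb}+G_{ib}G_{ja}. \tag{14}$$

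In zero field this is the Lebowitz inequality [16]. In a field, the positivity argument of Ellis and Monroe [17] gives (13) with $4$ in place of $2$, which does not imply (14). The constant $2$ is optimal: for a single spin, $u_4+c\,mu_3=-2y\,[1-(3-c)x]$, which is positive for $c<2$ and $x$ near $1$.

We start from the Ellis–Monroe variables. The new step is to express their moments through binary linear codes, by a counting argument in the spirit of the switching lemma [12, 18].

*Proof.* Take four independent copies $\sigma^1,\dots,\sigma^4$. At each site set

$$X^0=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),\qquad X^1=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),$$

$$X^2=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),\qquad X^3=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).$$

This transformation is orthogonal, so the joint weight is

$$\exp\Big(\sum_{\{a,b\}}W_{ab}\sum_cX_a^cX_b^c+2\sum_ah_aX^0_a\Big).$$

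*One site.* Among the sixteen values of $X$, eight are the vectors $\pm2e_c$. The other eight are the sign vectors with product $+1$. Thus the uniform average of $\prod_c(X^c)^{n_c}$ vanishes if $n=\sum_c n_c$ is odd. For even $n>0$ it equals

$$\tfrac12\,\mathbf 1[\text{all }n_c\text{ have the same parity}]+2^{n-3}\,\mathbf 1[\text{only one }n_c\text{ is nonzero}]. \tag{15}$$

Identify the "colors" $c=0,1,2,3$ with $00,10,01,11\in\mathbb F_2^2$. For even $n$, the first condition says that the $n$ colors sum to zero. The second says that they are all equal, which also forces their sum to vanish.

*Expansion.* Let $M(c_1c_2c_3c_4)=\langle\prod_iX^{c_i}_{z_i}\rangle$, and expand the weight in a power series. Each term is a multigraph with labeled edges of arbitrary colors, field legs of color $0$, and four source legs of colors $c_i$. Its coefficient is nonnegative and independent of the colors. Only multigraphs with even degree at every site contribute.

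Fix such a multigraph, and choose one of the two terms of (15) at each site of positive degree. The resulting constraints are $\mathbb F_2$-linear, and they act separately and identically on the two bits of the colors. The allowed colorings are therefore the pairs of vectors from a single binary vector space.

Let $D\subset\mathbb F_2^4$ be the projection of this space onto the four source legs. Summing the site constraints counts each edge twice, so every word of $D$ has even weight. All nonempty fibers of a linear map have the same size. Hence there are weights $w(D)\ge0$, independent of the $c_i$, such that

$$M(c_1c_2c_3c_4)=\sum_Dw(D)\,\mathbf 1[c',c''\in D].$$

Here $c'$ and $c''$ are the words formed by the first and second bits of $c_1,\dots,c_4$.

*Comparison.* We claim that

$$M(1122)+M(1212)+M(1221)\le M(1111)+2M(0123). \tag{16}$$

For a fixed $D$, the left side counts how many of the pairs $\{1100,0011\}$, $\{1010,0101\}$, $\{1001,0110\}$ lie in $D$. If one does, then $1111\in D$, and the right side is at least $1$. If at least two do, then $D$ contains all even words, and both sides equal $3$. This proves (16).

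*Cumulants.* Cumulants add over independent copies. Writing $G_{12}$ for $G_{z_1z_2}$, and so on, we find

$$M(1122)=\tfrac14u_4+G_{12}G_{34},$$

with analogous formulas for the other two pairings, and

$$M(1111)=\tfrac14u_4+G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23},$$

$$M(0123)=-\tfrac14u_4-\langle\sigma_{z_1}\rangle u_3(z_2,z_3,z_4).$$

Substituting these in (16) gives (13). Finally,

$$\frac{\partial G_{ij}}{\partial W_{ab}}-G_{ia}G_{jb}-G_{ib}G_{ja}=u_4(i,j,a,b)+\langle\sigma_a\rangle u_3(i,j,b)+\langle\sigma_b\rangle u_3(i,j,a).$$

The right side is the average of the left side of (13) over the choices $z_1=a$ and $z_1=b$. ∎

We also need a comparison that follows directly from the Ellis–Monroe argument:

$$|h'_a|\le h_a\ \text{ for all }a\quad\Longrightarrow\quad G_{ab}(h)\le G_{ab}(h'). \tag{17}$$

To see it, give copies 1 and 2 the field $h$, and copies 3 and 4 the field $h'$. The field term becomes $(h+h')X^0+(h-h')X^1$, so all moments of $X$ are nonnegative by (15). Moreover, $G_{ab}(h')-G_{ab}(h)=\langle X_a^2X_b^3+X_a^3X_b^2\rangle$.

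### B. From Information to Pair Correlations

**Lemma 4.** *For admissible $J$,*

$$dI\le\frac\beta2\Big(dg+\frac gy\,dx\Big). \tag{18}$$

*Proof.* On the torus, multiply all couplings at the origin by $\tau\in[0,1]$. Then

$$K(\tau):=\operatorname{artanh}\langle\sigma_0\rangle_\tau=h+\tfrac12[\psi(\tau)-\psi(-\tau)],$$

where $\psi(\tau)=\ln\langle e^{\tau\beta\phi}\rangle$ is computed with the origin deleted.

The quantity $\psi''(\pm\tau)$ is the variance of $\beta\phi$ in the fields $h\pm\tau\beta J_a$. By (17), $K(\tau)$ is concave. Since $K(0)\ge0$, it follows that $K'(1)\le K(1)$.

Now $\langle\sigma_0;\sigma_0\sigma_u\rangle=m(y-G(u))$, so this inequality reads $\beta m(1-g/y)\le K$. Using (3) and $ds_1=-K\,dm$,

$$dI=\tfrac\beta2\,dg+(\beta m-K)\,dm\le\tfrac\beta2\,dg+\frac{\beta g}{y}\,m\,dm.\qquad∎$$

### C. Removing a Single Bond

The conditional mean of $\sigma_0$ given all other spins is $\tanh(\beta\phi+h)$. The function $\beta\phi-\tanh(\beta\phi+h)$ is increasing in the spins. FKG therefore gives the familiar Simon-type bound [19]

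$$G(u)\le\beta\,(J*G)(u)\le\beta yJ_u+\beta^2(J*J*G)(u),\qquad u\ne0. \tag{19}$$

The second inequality reapplies the first, after separating the term $G(0)=y$. Together with (5), this yields

$$g\le Q,\qquad G(u)\le\beta(J_*+Q)\quad(u\neq0). \tag{20}$$

We need sharper bounds that improve as the magnetization grows. Define

$$v_*=\tanh\beta J_*,\qquad A=\sum_uJ_u(1-e^{-2\beta J_u}),\qquad \kappa=\frac{(1+v_*x)^2}{1-v_*}.$$

**Lemma 5.** *For admissible $J$ and every $\beta$,*

$$g\le(1-v_*)^{-2}\big[\beta Py^2+\beta^2(Q-P)\big]. \tag{21}$$

*Where $x\le\frac12$,*

$$dg\le-Ay\,dx+\kappa B\beta^{-2}\,d\beta. \tag{22}$$

*Proof.* Fix $u\neq0$, and put $v=\tanh\beta J_u$ and $E=\langle\sigma_0\sigma_u\rangle=x+G(u)$. A tilde denotes the ferromagnet with the bond $\{0,u\}$ removed. In that system, the mean of an observable $F$ is $\langle F(1-v\sigma_0\sigma_u)\rangle/(1-vE)$.

Both ends of the bond then have magnetization $\tilde m=(1-v)m/(1-vE)\le m$. Direct substitution gives

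$$(1-vE)^2\,\tilde G_{0u}=(E-v)(1-vE)-(1-v)^2x=(1-v)^2G(u)-v(1-E)^2, \tag{23}$$

$$(1-vE)\,\tilde G_{0a}=G(a)-vG(a-u)+v\tilde m\langle\sigma_a;\sigma_0\sigma_u\rangle.$$

By GHS, $\langle\sigma_a;\sigma_0\sigma_u\rangle\le m[G(a)+G(a-u)]$. Hence

$$0\le(1-vE)\,\tilde G_{0a}\le(1+vx)\,G(a), \tag{24}$$

and the same holds with $0$ and $u$ exchanged.

*Proof of (21).* The argument for (19) gives $\tilde G_{0u}\le\beta\sum_{a\ne u}J_a\tilde G_{au}$. Combine this with (23) and (24), using $(1-vE)(1+vx)\le1$ and $1-E\le y$. The result is

$$(1-v)^2G(u)\le\beta J_uy^2+\beta\sum_{a\ne u}J_aG(a-u).$$

Multiply by $J_u$ and sum over $u$. By (19) and (5), the resulting double sum satisfies

$$\sum_{z\ne0}(J*J)(z)\,G(z)\le\beta\int\hat J^3+\beta\int\frac{\hat J^4}{1-\hat J}=\beta(Q-P).$$

This proves (21).

*Proof of (22).* Work on the torus. Differentiate $\tilde G_{0u}$ in $\beta$ while holding the removed amount $v$ fixed. At the point of differentiation the system is ferromagnetic. Applying (14) to every bond, including $\{0,u\}$, gives

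$$\tilde G_{0u}'\le\sum_{a,b}\tilde G_{0a}J_{a-b}\tilde G_{bu}.$$

Compute the left side from (23), and bound the right side by (24):

$$(1-v)(1+v-2vm\tilde m)\,E'-(1-v)^2x'\le(1+vx)^2\,(G*J*G)(u).$$

Since $E'\ge0$, we may replace $m\tilde m$ by $x$. For $x\le\frac12$ we have $1\le1+v-2vx\le1+v$. Using also $x'\ge0$, we obtain

$$G(u)'=E'-x'\le-\frac{2v}{1+v}\,y\,x'+\kappa\,(G*J*G)(u).$$

Note that $2v/(1+v)=1-e^{-2\beta J_u}$. Multiply by $J_u$ and sum over $u$. The last term becomes $\kappa$ times the average of $\hat J^2\hat G^2$ over the torus momenta.

GHS gives $\hat G(k)\le\hat G(0)\le1/h$. With (5), this average is at most a Riemann sum of the continuous function $\hat J^2\min\{h^{-1},[\beta(1-\hat J)]^{-1}\}^2$. Its limit is at most $B/\beta^2$. ∎

Lemmas 4 and 5 combine, for $x\le\frac12$, into

$$dI\le\frac\beta2\Big(\frac gy-Ay\Big)dx+\frac{\kappa B}2\,\frac{d\beta}\beta. \tag{25}$$

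### D. Behavior at High Temperature

Assume (12) from here through Section IV G. Since $P\le J_*$, we have $Q\le0.0275$ and $1\le\beta_c\le1.0275$.

For $\beta\le\beta_c$ we have $m=0$, so $sI=I(\ln2-I)$. Here $I$ is strictly increasing, by (3) and (8). By (4) and (20),

$$I_c\le\tfrac12Q(1+Q)<\tfrac12\ln2. \tag{26}$$

Thus $\mathcal C$ is strictly increasing on $[0,\beta_c]$. By (8), its slope is bounded away from zero near $\beta_c$.

For $\beta\le1$ and $u\ne0$, (20) gives $\langle\sigma_0\sigma_u\rangle\le0.0525$. Then (8) gives $dg\ge0.997P\,d\beta$, and so

$$I_c\ge\int_{\beta=0}^{1}\tfrac\beta2\,dg\ge0.249\,P. \tag{27}$$

### E. Behavior around the Critical Point

Suppose $0<x\le\frac12$. By (7), $\beta\le1.454$, so $v_*\le\beta J_*\le0.0364$. It follows that

$$(1-v_*)^{-2}\le1.08,\qquad A\ge2\beta P(1-\beta J_*)\ge1.92\,\beta P,\qquad \kappa\le1.076.$$

Insert these bounds and (21) into (25):

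$$\frac{dI}P\le\frac{\beta^2y}2\Big(-0.84+0.108\,\frac\beta{y^2}\Big)dx+0.728\,\frac{d\beta}\beta.$$

By (7), the bracket is at most $-0.84+0.111\,y^{-5/2}$, which is negative for $y\ge\frac12$. We may therefore replace the prefactor $\beta^2$ by its lower bound $1$. Integrate from $\beta_c$, using $\ln(\beta/\beta_c)\le-\frac12\ln y$:

$$\frac{I-I_c}P\le f(x):=-0.42\Big(x-\frac{x^2}2\Big)+0.111\,(y^{-1/2}-1)-0.364\ln y.$$

The linear Taylor coefficient of $f$ is $-0.0005$, and all higher ones are positive. Hence $f(x)/x^2$ is increasing. Since $f(\frac12)<0.141$,

$$I-I_c\le0.57\,Px^2. \tag{28}$$

To compare this with (11), put $r=\eta/\ln2\ge0.72x+0.12x^2$. Then $\eta/s_1\ge r+r^2+r^3$, and (27) gives

$$I_c\,\eta/s_1\ge P\,(0.179x+0.158x^2+0.135x^3).$$

This exceeds the right side of (28), because $0.179-0.412x+0.135x^2$ decreases on $[0,\frac12]$ and equals $0.00675$ at $x=\frac12$. So (11) holds.

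Near $\beta_c$ we have $s>I_c$, so (10) and (28) give $sI-s_cI_c\le-\frac12I_cx+O(x^2)$. With (7), this proves the cusp estimate on the ordered side.

### F. Behavior at Low Temperature

Now suppose $x\ge\frac12$. Flipping the spin at the origin, and then using FKG and (6), gives

$$e^{-2K}=\langle e^{-2\beta\phi}\mid\sigma_0=+1\rangle\le\langle e^{-2\beta\phi}\rangle\le e^{-2\beta(m-Q)}.$$

Therefore

$$\beta\le\frac K{m-Q}\le1.041\,\frac Km,\qquad \beta y\le1.041\,\frac{2K}{\sinh2K}. \tag{29}$$

By (4), (21) and (27), criterion (11) follows once we show

$$F:=s_1\,(1-v_*)^{-2}\,(\beta^2y^2+0.1\beta^3)<0.345.$$

*Case $K\le1.1$.* Here $K\ge\operatorname{artanh}2^{-1/2}$. Evaluating each monotone factor at the appropriate endpoint gives $s_1\le0.417$, $\beta y\le0.649$ and $\beta\le1.431$. Thus

$$F\le0.417\times1.08\times(0.422+0.294)<0.33.$$

*Case $K\ge1.1$.* Here $m\ge0.8$, and (29) gives $\beta\le1.3K$ and $\beta^2y^2\le0.265$. Also $s_1\le(1+2K)e^{-2K}$, and $(1-v_*)^{-2}\le e^{4\beta J_*}\le e^{0.13K}$. Thus

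$$F\le(1+2K)\,e^{-1.87K}\,(0.265+0.22K^3).$$

The term containing $0.265$ decreases in $K$ and is below $0.109$ at $K=1.1$. For the other term, use $K^ne^{-1.87K}\le(n/(1.87e))^n$. This bounds it by $0.22\,(0.206+2\times0.384)<0.215$. Again $F<0.33$.

This completes the proof of Theorem 2(a). ∎

### G. The Structural Order Alone

Under the hypothesis of Theorem 2(b), Cauchy–Schwarz gives $Q\le\sqrt{PB}\le(1+\varepsilon)P$. All constants in this subsection are absolute.

For $0<x\le\frac12$, (21) and (25) give

$$\frac{dI}P\le-\frac{1-O(\varepsilon)}2\,y\,dx+\frac{1+O(\varepsilon)}2\,\frac{d\beta}{\beta}.$$

Integrating as before, we get for small $\varepsilon$

$$\frac{I-I_c}P\le-\frac12\Big(x-\frac{x^2}2\Big)-\frac14\ln y+O(\varepsilon)x\le\Big(-\frac38+\frac{\ln2}2+O(\varepsilon)\Big)x<0.$$

For $x\ge\frac12$, the bound $\operatorname{sech}^2t\le4e^{-2t}$ gives

$$g=\big\langle(\tanh\beta\phi-\tanh\beta m)(\phi-m)\big\rangle\le4\beta\big\langle(\phi-m)^2(e^{-2\beta\phi}+e^{-2\beta m})\big\rangle.$$

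By (6), $\langle(\phi-m)^4\rangle\le C(Q/\beta)^2$. Cauchy–Schwarz and (6) then yield $g\le CQe^{-2\beta(m-2Q)}\le C'Pe^{-\beta}$. By (4), $I<0.2P$ whenever $\beta$ exceeds an absolute constant $\beta_1$.

For $x\ge\frac12$ and $\beta\le\beta_1$, we use (4), (21) and the first bound in (29):

$$\frac IP\le\frac12\Big(\frac{2K}{\sinh2K}\Big)^2+O(\varepsilon)\le0.195+O(\varepsilon).$$

In both of these last ranges, $I<I_c$ by (27). Since $I$ is strictly increasing on $[0,\beta_c]$, Theorem 2(b) follows. ∎

### H. Nearest-Neighbor Lattices in Lower Dimensions

**For $d\ge3$, no maximum lies above $T_c$.** As in Section IV D, it suffices to show $I_c<\frac12\ln2$. For $d\ge4$, Appendix A gives $Q<0.27$, so (26) holds.

For $d=3$, Watson's integral [20] gives $Q<0.5164$. Griffiths' inequality gives $g\ge\tanh(\beta/6)$ for $\beta\le\beta_c$. Hence

$$I_c=\tfrac12\beta_cg_c-\tfrac12\int_0^{\beta_c}g\,d\beta\le0.2582\,\beta_c-3\ln\cosh(\beta_c/6).$$

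The right side is increasing for $\beta_c\le1.5164$, and so is below $0.30<\frac12\ln2$.

**For $d\ge10$, $T_c$ is a strict local maximizer.** Appendix A gives $Q\le1.232P$ and $B\le2.081P$, with $P\le1/20$. Fisher's bound $\tanh(\beta_c/2d)\ge1/(2d-1)$ [21] gives $A\ge2P$. At $\beta_c$ we also have $\kappa\le1.057$, and the derivation of (27) gives $I_c\ge0.246P$. Integrating (25) with $g\le Q$ and (7), we find as $x\downarrow0$

$$I-I_c\le(-0.384+0.550+o(1))\,Px.$$

Since $I_c\,\eta/s_1\ge0.177Px$, criterion (11) holds near $\beta_c$.

**For $d=2$, the peak is not at $T_c$.** Write $\bar s=s/\ln2$. At every temperature,

$$\mathcal C^2\le\bar s(1-\bar s)\le\tfrac14,$$

and $\mathcal C^2=\frac14$ exactly when $m=0$ and $\bar s=\frac12$. Onsager's solution [22], with Catalan's constant $\mathsf G$, gives

$$s_c=\frac{\ln2}2+\frac{2\mathsf G}\pi-\frac{\ln(1+\sqrt2)}{\sqrt2}\approx0.3065,\qquad \bar s_c\approx0.4421.$$

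The entropy $\bar s$ increases continuously and strictly to $1$ as $T\to\infty$. It therefore equals $\frac12$ at a single temperature $T^*>T_c$, where $m=0$. This is the unique global maximizer, with $\mathcal C=\frac12$. At $T_c$ the value is approximately $0.4966$.

We can estimate the size of the shift from the leading expansion of Onsager's entropy. With $t=T/T_c-1$, it reads $s-s_c\approx t\,[0.4945(1-\ln t)-0.306]$. This gives $T^*\approx2.31$ in the units where $T_c\approx2.269$.

## V. Discussion and Future Outlook

### A. Context within Statistical Mechanics

Above $T_c$, the Lebowitz and infrared bounds together control the specific heat in high dimensions [23]. Theorem 3 supplies a counterpart for magnetized states, involving only truncated correlations. Applying it after removing a bond exposes the negative term $-Ay\,dx$ in (22), which measures how the growing magnetization suppresses local correlation. Theorem 3 itself requires neither translation invariance nor reflection positivity.

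### B. Context within Information Theory

Theorem 2(b) extends the conclusion of Erb and Ay [6] to models with no exact solution. The extra entropy factor in $\mathcal C_s$ imposes a further requirement. Since $\mathcal C^2=\bar s(1-\bar s)$ in the disordered phase, the peak can sit at a continuous transition only if the critical entropy is at least half a bit per spin.

The nearest-neighbor square lattice narrowly fails this test. Its shift is about one step of the main temperature grid in Ref. [4], and the two heights differ by less than one percent. The discrepancy is therefore easy to miss numerically.

### C. Future Outlook

We have not proved global maximality at $T_c$ for nearest-neighbor models with $3\le d\le19$. The constants in (12) are not optimized, but $d=3,4$ need a new idea because $B$ diverges there. Our results concern the large-image limit for asymptotically optimal compressors. They give no finite-size rate and do not cover fixed-window formats such as PNG.

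## Appendix A: Nearest-Neighbor Integrals

Here $\hat J=d^{-1}\sum_i\cos k_i$ and $J_*=P=1/(2d)$. Let $r_n=\int\hat J^{2n}$. Odd moments vanish, so

$$Q=\sum_{n\ge1}r_n,\qquad B=\sum_{n\ge1}(2n-1)r_n,\qquad r_1=P,\qquad r_2=3P^2(1-P).$$

Integration by parts, together with $d^{-1}\sum_i\sin^2k_i\le1-\hat J^2$, gives

$$d\cdot r_n=(2n-1)\int\hat J^{2n-2}\,\frac1d\sum_i\sin^2k_i\le(2n-1)(r_{n-1}-r_n).$$

Put $R_0=\sum_{n\ge3}r_n$ and $R_1=\sum_{n\ge3}(2n-1)r_n$. Sum the last inequality over $3\le n\le n_0$, with weights $1$ and $2n-1$ respectively. Discard the negative boundary terms and let $n_0\to\infty$. This yields

$$(d-2)R_0\le5r_2\quad(d\ge3),\qquad (d-4)R_1\le25r_2+4R_0\quad(d\ge5).$$

Consequently,

$$\frac QP\le1+3P(1-P)\Big(1+\frac5{d-2}\Big),\qquad \frac BP\le1+3P(1-P)\Big(3+\frac{25+20/(d-2)}{d-4}\Big).$$

Both bounds decrease to $1$ as $d$ grows. At $d=20$ they are below $1.1$ and $1.35$, which proves (12) for all $d\ge20$. At $d=10$ they are below $1.232$ and $2.081$. At $d=4$ the first gives $Q<0.27$.

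## Appendix B: Power-Law Integrals

Let $J_u=Z^{-1}\|u\|_1^{-d-\alpha}$ for $u\neq0$, with $0<\alpha\le1/16$. Constants here depend only on $d$. Since $Z\asymp1/\alpha$,

$$J_*\asymp\alpha,\qquad P\ge c\alpha^2,\qquad \|\hat J\|_4\le\|J\|_{4/3}\le C\alpha,$$

where the last bound uses the Hausdorff–Young inequality.

For $k\ne0$, choose $i$ with $|k_i|$ maximal, and set $\ell=\lceil1/|k_i|\rceil$. Then $1\le\ell|k_i|\le\pi$, so $\cos\theta+\cos(\theta+\ell k_i)\le2\cos\frac12$ for every $\theta$. Pairing $u$ with $u+\ell e_i$ gives

$$1-\hat J(k)\ge\big(1-\cos\tfrac12\big)\sum_u\min(J_u,J_{u+\ell e_i})\ge c\,\ell^{-\alpha}\ge c'|k|^\alpha.$$

Thus $\|(1-\hat J)^{-2}\|_4\le C$, uniformly in $\alpha$. By Hölder's inequality,

$$B-P\le3\int\frac{|\hat J|^3}{(1-\hat J)^2}\le3\,\|\hat J\|_4^3\,\|(1-\hat J)^{-2}\|_4\le C\alpha^3.$$

Hence $J_*\to0$ and $B/P\to1$ as $\alpha\downarrow0$. Since $Q\le\sqrt{PB}$, both parts of Theorem 2 apply for all sufficiently small $\alpha$, in every dimension.
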